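\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}

\title{Higher finiteness properties of the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
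\begin{abstract}
We study the continuous mod $p$ cohomology of the Nottingham group over a finite field of characteristic $p$. Ershov showed that over $\F_p$, with $p$ odd, this pro-$p$ group is finitely presented, that is, of type $FP_2$. We prove that over any finite field it is of type $FP_{p-3}$. Thus, for each $n$, the Nottingham group is of type $FP_n$ in all but finitely many characteristics. We also show that in this range the cohomology of the $m$-th congruence subgroup is inflated from a congruence quotient whose depth is linear in $m$. The proof rests on an acyclicity theorem for the Frobenius kernels of the automorphism group of the line, which we deduce from a local cohomology calculation along the strata of tame critical points.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and overview}
Let $q$ be a power of a prime $p$. The Nottingham group $N(\F_q)$ is the group of power series $t+a_2t^2+a_3t^3+\cdots$ over $\F_q$ under substitution. In some respects it is a very small pro-$p$ group: it is finitely generated, just infinite, and of finite width, see \cite{Cam00}. In others it is as large as possible, since by a theorem of Camina \cite{Cam97} it contains every countably based pro-$p$ group. In particular, all of its open subgroups have infinite cohomological dimension.

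A pro-$p$ group $G$ is of type $FP_n$ if and only if $H^i(G;\F_p)$ is finite for all $i\le n$. Type $FP_1$ is finite generation, and type $FP_2$ is finite presentability. The closest earlier result to ours is the following \cite{Ers05}.

\begin{thm}[Ershov]
For $p$ odd, $N(\F_p)$ is finitely presented as a pro-$p$ group.
\end{thm}

It is natural to ask if the Nottingham group is of type $FP_n$ for larger $n$. Its analog in characteristic zero is the Lie algebra of vector fields on the line vanishing to second order at the origin, and Goncharova \cite{Gon73} proved that this has finite-dimensional cohomology in each degree, see also \cite{FF80}. One cannot simply pass to the graded Lie algebra in characteristic $p$, as that is not even finitely presented. To our knowledge, the finiteness of $H^3(N(\F_q);\F_p)$ was not known for a single $q$. We answer the question for each $n$ and all $p\ge n+3$.

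\begin{thmx}\label{thm:A}
Let $q$ be a power of a prime $p\ge 5$. Then $N(\F_q)$ is of type $FP_{p-3}$.
\end{thmx}

This is the case $m=2$ of a uniform statement about the congruence subgroups
\[
N_m=\{g\in N(\F_q)\mid g\equiv t \bmod t^m\}.
\]

\begin{thmx}[Theorem \ref{thm:main}]\label{thm:B}
There is an integer $L$ such that inflation
\[
H^i(N_m/N_{Lm};\F_p)\longrightarrow H^i(N_m;\F_p)
\]
is surjective for all $m\ge2$ and all $i\le p-3$.
\end{thmx}

We do not decide whether $N(\F_q)$ is of type $FP_\infty$ for a fixed $q$.

\subsection{Frobenius kernels and tame critical points}
We derive these results from an infinitesimal version. Let $\bG_h$ be the $h$-th Frobenius kernel of the formal group of automorphisms of the affine line.

\begin{thmx}[Theorem \ref{thm:local}]\label{thm:C}
For each $h$ there is $h'\ge h$ such that $H_i(\bG_h)\to H_i(\bG_{h'})$ is zero for $1\le i\le p-3$.
\end{thmx}

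Chains on $\bG_h$ can be localized at finite subsets of the line. If the theorem holds below degree $i$, then by the K\"unneth formula only subsets with one element matter in degree $i$. This idea comes from the diagonal filtration of Gelfand and Fuks \cite[Chapter 2]{Fuk86} and the Ran space of Beilinson and Drinfeld \cite{BD04}. What is left is controlled by characteristic classes of formal discs with values in $1$-forms. We show that there are none in degrees $2,\dots,p-2$, by stratifying the projective space of functions on the disc by the order of the critical point, and computing the weights of the local cohomology of each stratum in the manner of Kempf \cite{Kem78} and Teleman \cite{Tel00}. The calculation stops at the function $t^p$, whose critical point is not isolated. This is the only source of the bound $p-3$.

\subsection{From formal groups to the Nottingham group}
Theorem \ref{thm:B} follows from Theorem \ref{thm:C} in three stages. In Section \ref{sec:congruence} we introduce a second variable $T$, and prove that formal congruence subgroups with respect to $T$ become acyclic once $p$-th roots of $T$ are adjoined. In Section \ref{sec:points} we transfer this to abstract groups of points, using the action of a multiplicative monoid, in the spirit of \cite{CPSK77,NS90}. Finally, in Section \ref{sec:nottingham} we set $T=t^m$ by means of a simplicial resolution. Some general lemmas are collected in the appendix.

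\subsection*{Notation}
We list the main objects for reference.
\medskip

\begin{tabular}{l|l}
$\bG_h(I)$ & Formal group of substitutions with coefficients in $I$ (Section \ref{sec:formal})\\
$\cR$ & Ring of functions on finite sets of points (Section \ref{sec:ran})\\
$J_r$ & Automorphisms of the disc fixing $t^{p^r}=0$ (Section \ref{sec:vanishing})\\
$G_h^s[a,c]$ & Formal congruence subquotient (Section \ref{sec:congruence})\\
$U[a,c](B)$ & Abstract congruence subquotient (Section \ref{sec:points})
\end{tabular}

\subsection*{Conventions}
Throughout, $p\ge5$, $k=\F_p$ and $n=p-3$. Algebras are commutative. Tensor products are over $k$, and (co)homology has coefficients in $k$ unless indicated. We write $f^{[j]}$ for the $j$-th divided derivative with respect to $t$. For a graded group, $H^i$ is the graded dual of $H_i$.

\section{Formal groups of substitutions and their chain complexes}
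In this section we define the formal groups that we use, and show that their chain complexes are finite modules over a Noetherian ring.

\subsection{Formal groups of substitutions}\label{sec:formal}
For a $k$-algebra $R$ let $R_h$ be the ideal of elements $x$ with $x^{p^h}=0$, and let $R_\infty$ be the nilradical.

\begin{defn}
Let $I$ be a $k$-algebra, not necessarily unital, and $0\le h\le\infty$. The formal group $\bG_h(I)$ has as $R$-points the expressions $t+f$ with $f\in R_h\otimes I[t]$, with group law
\begin{equation}\label{eq:law}
(t+f)\circ(t+g)=t+g+\sum_{j\ge0}f^{[j]}g^j.
\end{equation}
For $h<0$ we let $\bG_h(I)$ be trivial. We write $\bG_h=\bG_h(k)$ and $\bG=\bG_\infty$.
\end{defn}

Only terms with $j<p^h$ occur in \eqref{eq:law}. The subgroup $\bG_h(I)$ is normal in $\bG_\infty(I)$, and the Frobenius morphism $F^h$ identifies the quotient with $\bG_\infty(I)$.

The homology of $\bG_h(I)$ is that of its algebra of distributions. For a vector space $V$, let $\Gamma^d(V)\subseteq V^{\otimes d}$ be the symmetric tensors, and let $\Gamma^d_h(V)$ be the kernel of
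\begin{equation}\label{eq:gamma}
\Gamma^d(V)\to\Gamma^{d-p^h}(V)\otimes\Gamma^{p^h}(V)\to\Gamma^{d-p^h}(V)\otimes V^{(h)},
\end{equation}
where the last map is the Verschiebung. (If $d<p^h$ this is all of $\Gamma^d(V)$.) In positive degrees the homology is computed by the bar complex
\[
C_i(\bG_h(I))=\bigoplus_{d\ge1}\Gamma_h^d(I[t]^{\oplus i}).
\]
We call $d$ the \emph{polynomial degree}. The terms with $d\le D$ form a subcomplex $C^{\le D}$.

\begin{lem}\label{lem:degree}
Let $i\ge1$ and $h<\infty$. If $D\ge(i+1)p^h$, then $C^{\le D}$ computes $H_i(\bG_h(I))$. If $I$ is graded, with positive weights less than $c$, then $H_i(\bG_h(I))$ has weights less than $ip^hc$.
\end{lem}
\begin{proof}
The graded complex associated to the filtration by $d$ is the bar complex of a direct sum of copies of $\alpha_{p^h}$. The algebra $H^*(\alpha_{p^h})$ is generated by classes of positive cohomological degree and polynomial degree at most $p^h$ \cite[Chapter I.4]{Jan03}. Hence the graded complex has no $H_i$ in polynomial degrees $d>ip^h$.
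\end{proof}

\subsection{Functions on finite sets of points}\label{sec:ran}
Fix finite $h$ and $D$. Let $A$ be $k[t]$ or $k[t,T]$, and let $A'$ be $k[t^{p^h}]$ or $k[t^{p^h},T]$ respectively. A surjection of finite sets gives a multiplication map between the corresponding tensor powers of $A$.

\begin{defn}
Let $\cR$ be the ring of families $(\lambda_d)_{1\le d\le D}$, with $\lambda_d\in(A')^{\otimes d}$, that are compatible with all such maps. In particular, each $\lambda_d$ is symmetric.
\end{defn}

A variant of the Dickson invariants provides elements of $\cR$. For $f\in A'$ let $f_j\in(A')^{\otimes d}$ be $f$ in the $j$-th factor, and put
\[
\Phi_{f,d}(Y)=\prod_{c\in k^d,\ \sum c_j=1}\Big(Y-\sum_jc_jf_j\Big)^{p^{D-d}}.
\]
These polynomials are compatible, and so define a monic polynomial $\Phi_f\in\cR[Y]$.

\begin{lem}\label{lem:ran}
Let $l\le h$. Let $I=k$ if $A=k[t]$, and let $I$ be an ideal of $k[T]$ if $A=k[t,T]$.
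\begin{enumerate}
\item $\cR$ is a finitely generated algebra, and each $A^{\otimes d}$ is a finite $\cR$-module.
\item $C^{\le D}(\bG_l(I))$ is a complex of finite $\cR$-modules under multiplication.
\item If $A=k[t]$, then $\bG$ acts on $\cR$ by substitution, and the conjugation action of $\bG$ on $C^{\le D}(\bG_l)$ is semilinear over $\cR$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $\cR$ embeds in $A^{\otimes D}$, and each $f_j$ is a root of $\Phi_f$. Thus $A^{\otimes D}$ is finite over $\cR$, and (1) follows from the Artin--Tate lemma.

The maps in \eqref{eq:gamma} respect multiplication by symmetric tensors, so each $C^{\le D}_i$ is an $\cR$-submodule of $\bigoplus_{d\le D}(A^{\oplus i})^{\otimes d}$. By \eqref{eq:law}, each component of the differential is the restriction of a sum of maps that project each tensor factor to one copy of $A$, apply divided derivatives of order less than $p^h$, and multiply along a surjection. Such maps commute with $\cR$, which gives (2).

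For (3), let $\gamma\in\bG(R)$. Substitution of $\gamma$ preserves $R\otimes A'$ and the linear conditions defining $R\otimes\cR$. Moreover, $\gamma^{-1}\circ(t+f)\circ\gamma=t+\sum_{j\ge1}c_j\cdot(f\circ\gamma)^j$, where the $c_j\in R[t]$ depend only on $\gamma$. So conjugation is the substitution $f\mapsto f\circ\gamma$, which is semilinear, followed by a map that is $\cR$-linear as in (2).
\end{proof}

\section{The homology of the Frobenius kernels}
The aim of this section is to prove Theorem \ref{thm:C}. Weights refer here to the scaling action of $\Gm$, normalized so that the function $t$ has weight $1$ and the tangent vector $t+\epsilon t^j$ has weight $j-1$.

\subsection{A vanishing theorem}\label{sec:vanishing}
Let $J_r$ be the affine group scheme with
\[
J_r(R)=\{g\in R[[t]]\mid g(0)^{p^r}=0,\ g'(0)\in R^\times\},
\]
and let $J=\bigcup_rJ_r$. The map $g\mapsto u=g(0)^{p^r}$ is a $J_r$-torsor $J\to J/J_r=\Spf k[[u]]$. Let $\omega_r$ be the cotangent line of $J/J_r$ at the origin; this is a character of $J_r$ of weight $p^r$.

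For $h\le r$, the coordinate ring of the $h$-th Frobenius kernel of $J_r$ is the graded dual of the distribution algebra of $\bG_h$. The two groups therefore have the same cohomology, and we denote both by $\bG_h$. We have $J_r=\bG_rJ_0$, and $F^h$ identifies $(J_r/\bG_h,\omega_r)$ with $(J_{r-h},\omega_{r-h})$.

\begin{thm}\label{thm:vanishing}
$H^j(J_r;\omega_r)=0$ for all $r\ge0$ and $2\le j\le p-2$.
\end{thm}
\begin{proof}
Let $E=k[a_1,a_2,\dots]$. The space $P=\Proj E$ parametrizes power series $f=\sum a_jt^j$ modulo constants and scalars, and $J$ acts on it by substitution. For $e\ge1$, the formal neighborhood $\widehat P_e$ of the stratum $a_1=\dots=a_{e-1}=0\ne a_e$ is preserved by $J$. Put $E_e=H^{e-1}_{(a_1,\dots,a_{e-1})}(E)$, and let $\cC^{e-1}$ be the degree zero part of $E_e[a_e^{-1}]$. This is the local cohomology of $P$ along the stratum. Splicing the exact sequences $0\to E_e\to E_e[a_e^{-1}]\to E_{e+1}\to0$ gives the Cousin resolution
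\[
0\to k\to\cC^0\to\cC^1\to\cdots
\]
by rational $J_r$-modules. It suffices to show that $H^b(J_r;\cC^{e-1}\otimes\omega_r)=0$ for $1\le e\le p-1$ and all $b$, unless $(e,b)=(2,0)$.

For $e=1$ the stratum is a single orbit of $J_r$, with stabilizer the group $\alpha_{p^r}\rtimes\Gm$ of affine substitutions. By Shapiro's lemma, the cohomology is the weight zero part of $H^*(\alpha_{p^r})\otimes\omega_r$. This vanishes, as $H^*(\alpha_{p^r})$ has non-negative weights.

Suppose that $2\le e\le p-1$. Let $Z=\Spf k[[b_1,\dots,b_{e-2}]]$ and $f_b=t^e+b_{e-2}t^{e-2}+\dots+b_1t$. We claim that
\[
Z\times J\to\widehat P_e,\qquad (b,g)\mapsto f_b\circ g,
\]
is a $\Gm$-torsor, where $\lambda\in\Gm$ acts by $b_j\mapsto\lambda^{e-j}b_j$ and $g\mapsto\lambda g$. Indeed, $e$ is invertible, so a point of the stratum is $g^e$ for a unique $g=t+\cdots$. The normal form with $g'(0)=1$ then lifts uniquely along nilpotent thickenings, because $k[[t]]=et^{e-1}k[[t]]\oplus\langle1,t,\dots,t^{e-2}\rangle$.

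On the other hand, $Z\times J\to Z\times\Spf k[[u]]$ is a $\Gm$-equivariant $J_r$-torsor, and the line bundle associated to $\omega_r$ is generated by $du$. Local cohomology commutes with flat pullback. By descent along the two torsors, $\cC^{e-1}\otimes\omega_r$ has no higher $J_r$-cohomology, and its invariants are the $\Gm$-invariants in the span of the elements
\[
b_1^{-m_1}\cdots b_{e-2}^{-m_{e-2}}u^{-m}\,du,\qquad m,m_j\ge1.
\]
Such an element is scaled by $\lambda$ to the power $-(m-1)p^r-\sum_jm_j(e-j)$. This exponent is negative when $e\ge3$, which completes the proof.
\end{proof}

\subsection{Acyclicity}
\begin{thm}\label{thm:local}
For each $h$ there is $h'\ge h$ such that $H_i(\bG_h)\to H_i(\bG_{h'})$ is zero for $1\le i\le n$.
\end{thm}
\begin{proof}
The Lie algebra $k[t]\partial_t$ is perfect, so $H_1(\bG_1)=0$. As $\bG_h$ is an iterated extension of copies of $\bG_1$, we have $H_1(\bG_h)=0$.

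Let $2\le i\le n$, and assume the result in lower degrees. Choose $h\le h_1\le h_2$ so that $\bG_h\subseteq\bG_{h_1}$ is a composite of $i$ inclusions of Frobenius kernels which are zero on $H_b$ for $0<b<i$, and so that $\bG_{h_1}\subseteq\bG_{h_2}$ is zero on these groups too. Let $M$ be the image of $H_i(\bG_{h_1})\to H_i(\bG_{h_2})$. It is a finite module over the ring $\cR$ associated to $k[t]$, $h_2$ and $D=(i+1)p^{h_2}$. Let $\mathfrak j\subset\cR$ be the ideal of the diagonal, that is, the kernel of $\lambda\mapsto\lambda_1\in k[t]$.

\smallskip\noindent\emph{Step 1: $M$ is killed by a power of $\mathfrak j$.}
We extend scalars to $\bar k$. Let $X\subset\bar k$ be finite, let $\pi=\prod_{x\in X}(t-x)$, and let $Q\ge p^{h_2}$ be a power of $p$. For $l\le h_2$, reducing $f$ modulo $\pi^Q$ defines a finite quotient $\bG_l^{X,Q}=\prod_{x\in X}\bG_l^{x,Q}$ of $\bG_l$. The induced map on $C^{\le D}$ is onto, and its kernel consists of the chains that are divisible, as tensors, by the ideal $(\pi(t_1)^Q,\dots,\pi(t_d)^Q)$. For $1\le b\le i$ put
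\[
\widehat H^X_b(l)=\varprojlim_QH_b(\bG_l^{X,Q}).
\]
By the Artin--Rees lemma, this has as a direct factor the completion of $H_b(\bG_l)$ at any maximal ideal $\mathfrak n$ of $\cR$ whose preimages in $\mathbb A^D$ all lie in $X^D$. For $X=\{x\}$ it equals the completion at the corresponding diagonal point, since $\Phi_{t^{p^{h_2}}}$ distinguishes $(x,\dots,x)$ from all other points. In particular, $\widehat H_b^x(h_1)\to\widehat H_b^x(h_2)$ is zero for $0<b<i$.

By the K\"unneth formula, $\widehat H_i^X(l)$ is the direct sum of the modules $\widehat H_i^x(l)$, which are supported on the diagonal, and of completed tensor products of groups of lower positive degree. The latter summands are killed on passing from $h_1$ to $h_2$. Given $\mathfrak n$ off the diagonal, we take $X$ to be the set of coordinates of its finitely many preimages, and conclude that $M_{\mathfrak n}=0$.

\smallskip\noindent\emph{Step 2: the coinvariants of $M$.}
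For large $e$, the $p^e$-th powers in $\cR$ form a $\bG$-stable subring, which by Step 1 acts on $M$ through its image in $k[t]$. Using $\Phi_{t^{p^{h_2}}}(0)$ we see that this image contains $t^Q$ for some power $Q$ of $p$. By Lemma \ref{lem:ran}(3), $M$ is then a finitely generated graded $k[t^Q]$-module with a semilinear action of $\bG$. The translation group $\Ga$ acts rationally.

A translation-equivariant coherent sheaf on a line is free on its invariant sections. Hence the coinvariants $M_{\alpha_Q}$ have the form $k[t^Q]\otimes V_0$, with $V_0$ finite-dimensional and fixed by $\Ga$. For $p^r\ge Q$, the $\alpha_{p^r}$-coinvariants of $k[t^Q]$ are free over $k[t^{p^r}]$ on $t^{p^r-Q}$. The group $\bG_r$ contains $\alpha_{p^r}$ and acts $k[t^{p^r}]$-linearly, so
\[
M_{\bG_r}=k[t^{p^r}]\otimes V,
\]
where $V$ is fixed by $\Ga$, and has weights of the form $p^r-Q+w$ with $w$ a weight of $V_0$. Since $\mu_{p^r}\subset\bG_r$, these weights are divisible by $p^r$. Fix $r\ge h_2$ with $p^r\ge Q$ and $p^r>|w-Q|$ for all such $w$. Then $V$ is concentrated in weight $p^r$.

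\smallskip\noindent\emph{Step 3: conclusion.}
The map $\xi\colon H_i(\bG_{h_1})\to M_{\bG_r}\to V$ is the projection to the lowest weight. It is invariant under $\bG_r$, and also under the unipotent radical of $J_0$, which raises weights. Regarding $V$ as a sum of copies of $\omega_r$, we obtain a $J_r$-invariant class $\xi\in H^i(\bG_{h_1};V)$. Since $2\le i$ and $i+1\le p-2$, Theorem \ref{thm:vanishing} gives
\[
H^i(J_r;V)=0\quad\text{and}\quad H^{i+1}(J_r/\bG_h;V)=0.
\]
By Lemma \ref{lem:lhs}(2), $\xi$ restricts to zero on $\bG_h$. Thus the image of $H_i(\bG_h)$ in $k[t^{p^r}]\otimes V$ consists of sections vanishing at the origin. The image is stable under translations, and so it is zero. Finally, $\bG_r$ acts trivially on its own homology, so $H_i(\bG_h)\to H_i(\bG_r)$ factors through $M_{\bG_r}$, and hence vanishes.
\end{proof}

\section{Formal congruence subgroups}\label{sec:congruence}
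In this section we extend Theorem \ref{thm:local} to congruence subgroups with respect to a new variable $T$. From now on, \emph{weight} means degree in $T$. For real numbers $0<a\le c\le\infty$ and an integer $s\ge0$, let $I$ be the algebra spanned by the $T^j$ with $j\in p^{-s}\Z$ and $j\ge a$, modulo those with $j\ge c$, and put
\[
G_h^s[a,c]=\bG_h(I).
\]
There are evident homomorphisms which increase $h$ or $s$, or decrease $a$ or $c$. All unnamed maps are induced by these.

\subsection{Bounded height}
\begin{prop}\label{prop:bounded}
For each finite $h$ there are $K$ and $s_0$ such that
\[
H_i(G_h^s[Ka,\infty])\to H_i(G_\infty^{s+s_0}[a,\infty])
\]
is zero for all $a$, all $s$ and $1\le i\le n$.
\end{prop}
\begin{proof}
By rescaling the exponents we may take $s=0$, and replace the adjunction of roots by the endomorphism $\varphi\colon T\mapsto T^p$. Take $h'$ from Theorem \ref{thm:local}, let $D=(n+1)p^{h'}$, and let $\cR$ be associated to $A=k[t,T]$, $h'$ and $D$. Write $C=C^{\le D}(\bG_{h'}(k[T]))$ and $Y=\bigoplus_{1\le d\le D}(A^{\oplus i})^{\otimes d}\supseteq C_i$.

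We first show that each cycle $z\in C_i^{\le D}(\bG_h(k[T]))$ is killed in $Y/\partial C_{i+1}$ by a power of $\varphi$. If not, apply Lemma \ref{lem:detect} to this module, over the subring of $\cR$ of families involving only $T$; the part of any fixed degree in $t$ is finite over this subring. We obtain a functional on the perfection, with values in a field $\Omega$, that vanishes on boundaries but not on $z$. By Lemma \ref{lem:eigen}, it factors through evaluation of $T$ at finitely many points of $\Omega$, say $l$ of them. After extending scalars to $\Omega$, evaluation maps $C$ onto $C^{\le D}(\bG_{h'}^{\times l})$. So $H_i(\bG_h^{\times l})\to H_i(\bG_{h'}^{\times l})$ is non-zero, which contradicts Theorem \ref{thm:local} and the K\"unneth formula.

The cycles form a finite $\cR$-module and $\varphi$ is semilinear, so a single power $\varphi^{s_0}$ takes all of them into $\partial C_{i+1}$.

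It remains to control the depth of the bounding chain. Let $\mathfrak b\subset\cR$ be the ideal generated by the $\Phi_f(0)$ with $f\in Tk[T]$. Its zero set in $\Spec A^{\otimes d}$ is $\{T_1\cdots T_d=0\}$. Indeed, $\Phi_f(0)$ vanishes there, while at any other $\bar k$-point a suitable $f=T^{p^e-1}$ has all $f_j=1$. Thus, for some $K_1$ and all $d\le D$,
\[
(T_1\cdots T_d)^{K_1}A^{\otimes d}\subseteq\mathfrak bA^{\otimes d}\subseteq T_1\cdots T_dA^{\otimes d}.
\]
By Artin--Rees there is $m_0$ with $\partial C_{i+1}\cap\mathfrak b^mY\subseteq\partial(\mathfrak b^{m-m_0}C_{i+1})$ for $m\ge m_0$. So a boundary with coefficients in $T^bk[T]$ bounds a chain with coefficients in $T^{b'}k[T]$, where $b'=\lfloor b/K_1\rfloor-m_0\ge b/2K_1$, provided $b\ge2K_1(m_0+1)$. We increase $s_0$ so that $p^{s_0}\ge2K_1(m_0+1)$, and apply this with $K=2K_1$ and $b=p^{s_0}\lceil Ka\rceil$.
\end{proof}

\subsection{Arbitrary height}
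We now remove the dependence of the constants on $h$. It will be important that $\kappa$ below is independent of the ratio $\rho$.

\begin{thm}\label{thm:congruence}
There is an integer $\kappa\ge0$ with the following property. For each $\rho\ge1$ there is $s_0$ such that
\[
H^i(G^{s+s_0}_{h+\kappa}[a,c])\to H^i(G_h^s[p^\kappa a,p^\kappa c])
\]
is zero for all $s$, all $h\le\infty$, all $0<a\le c\le\rho a$, and $1\le i\le n$.
\end{thm}
\begin{proof}
We omit $s$ from the notation. Every equality of classes below holds after lowering $s$ by an amount bounded in terms of $\rho$, and the number of steps is also bounded in terms of $\rho$. All classes are homogeneous.

We use induction on $i$. Suppose that $\kappa_0$ works in degrees less than $i$, and put $\lambda=i\kappa_0$ and $L=p^\lambda$. Lemma \ref{lem:lhs}(1) gives the following.
\begin{itemize}
\item[$(*)$] If $\theta\in H^i(G_h[a,c])$ vanishes on the normal subgroup $G_l[b,c]$, then its pullback to $G_h[a,Lc]$ is inflated from the quotient by $G_{l-\lambda}[Lb,Lc]$.
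\end{itemize}
Choose $h_0$ with $p^{h_0}>2ipL^2$, let $K$ be given by Proposition \ref{prop:bounded} for $h_0$, and put $L_1=\max\{2KL^2,ipL^2\}$.

\smallskip\noindent\emph{Step 1: each $\theta\in H^i(G_\infty[a,c])$ vanishes on $G_\infty[L_1a,L_1c]$.}
This is clear if $c\le L_1a$. Otherwise we show that $\theta$ agrees on $G_\infty[a,L_1c]$ with a class inflated from $G_\infty[a,c/2]$. The claim then follows after at most $\log_2\rho$ repetitions.

Let $W$ be the weight of $\theta$. Let $l\ge0$ be maximal with $ip^lc\le W$, or $l=0$ if there is no such integer, so that $W<ip^{l+1}c$. By Lemma \ref{lem:degree}, $\theta$ vanishes on $G_l[a,c]$. By $(*)$, its pullback to $G_\infty[La,Lc]$ has the form $(F^{l'})^*\theta'$, where $l'=\max\{l-\lambda,0\}$ and $\theta'$ has weight $W'=W/p^{l'}<ipLc$.

Put $b=c/2L\ge KLa$. By Proposition \ref{prop:bounded}, $\theta'$ vanishes on $G_{h_0}[b,\infty]$. A chain of weight $W'$ on $G_\infty[b,\infty]$ has polynomial degree at most $W'/b<p^{h_0}$, and only involves exponents less than $ipLc$. Therefore $\theta'$, and hence $\theta$, vanishes on $G_\infty[b,ipLc]$. By $(*)$ again, the pullback of $\theta$ to $G_\infty[a,ipL^2c]$ is inflated from $G_\infty[a,Lb]=G_\infty[a,c/2]$.

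\smallskip\noindent\emph{Step 2: finite height.}
Choose $\kappa\ge\kappa_0$ with $p^\kappa\ge2iLL_1$. Let $\theta\in H^i(G_h[a,c])$ have weight $W$; we show that it vanishes on $G_{h-\kappa}[p^\kappa a,p^\kappa c]$. Put $b=\max\{a,2W/p^h\}$. We claim that the pullback of $\theta$ to $G_{h-\kappa}[a,LL_1c]$ is inflated from
\[
G_{h-\kappa}[a,LL_1\min\{b,c\}].
\]
This is trivial if $b\ge c$. If $b<c$, then the chain complexes of $G_h[b,c]$ and $G_\infty[b,c]$ agree in weight $W$, as $W/b<p^h$. By Step 1, $\theta$ vanishes on $G_h[L_1b,L_1c]$, and the claim follows from $(*)$.

If $b=a$, then $G_{h-\kappa}[p^\kappa a,p^\kappa c]$ maps trivially to the displayed group. Otherwise, by Lemma \ref{lem:degree}, $H^i$ of the displayed group has weights less than $ip^{h-\kappa}LL_1b\le W$. In both cases we are done.
\end{proof}

\section{From formal groups to groups of points}\label{sec:points}
We now turn to the homology of abstract groups. Let $B$ be a polynomial ring $S[t]$ over a $k$-algebra $S$, or a localization of one. For positive integers $a\le c$, let $U[a,c](B)$ be the nilpotent group of expressions $t+f$ with $f\in T^aB[T]/(T^c)$, with the law \eqref{eq:law}. Only derivatives of order less than $c/a$ occur. So if $Q\ge c/a$ is a power of $p$ and $x\in S[t^Q]$, then $T\mapsto xT$ defines an endomorphism $[x]$, which we call a \emph{dilation}. From now on $K=p^\kappa$, with $\kappa$ as in Theorem \ref{thm:congruence}.

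\begin{prop}\label{prop:points}
Let $a,\rho$ be positive integers, and $S$ a finitely generated $k$-algebra. For all large $s$ there is a non-zero $g\in k[y]$ such that the ring homomorphism given by $t\mapsto t$, $T\mapsto(gT)^{p^s}$ and $x\mapsto x^{p^s}$ for $x\in S$ induces the zero map
\[
H_i\big(U[Ka,K\rho a](S[t])\big)\to H_i\big(U[p^sa,p^s\rho a](S[y][t])\big),\qquad1\le i\le n.
\]
\end{prop}

The proof needs some preparation. Fix $a$ and $c$, and write $U(S)=U[a,c](S[t])$. As a set, $U(S)^i$ is a direct sum of copies of $S$, which we call coordinates, each with a weight in $[a,c)$. Bounding the degree in $t$ by a multiple of the degree in $T$ exhibits $U$ as a union of finite-dimensional unipotent groups. Let $\mathfrak a$ be the augmentation ideal in the group algebra of the \emph{additive} group $U(S)^i$. A function on $U(S)^i$ has degree at most $D$ if its linear extension kills $\mathfrak a^{D+1}$. We put $D=ipc$ and
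\[
M_U(S)=k[U(S)^i]\big/\big(\mathfrak a^{D+1}+\partial\,k[U(S)^{i+1}]\big),
\]
where $\partial$ is the bar differential.

\begin{lem}\label{lem:polynomial}
The map $H_i(U(S))\to M_U(S)$ is injective for every $k$-algebra $S$.
\end{lem}
\begin{proof}
By enlarging the coordinates in order of increasing weight, we see that $U(S)$ is a filtered union of finite subgroups $U_0$, each a product of subspaces of the coordinates. It suffices to show that each class in $H^i(U_0)$ has a representative of degree at most $D$.

Filter the ring of functions on $U_0$ multiplicatively, giving weight $w$ to the linear functionals on a coordinate of weight $w$. The group law is homogeneous, so the comultiplication respects this filtration. The associated graded Hopf algebra is a truncated polynomial algebra of height $p$ on generators of weight less than $c$. As in Lemma \ref{lem:degree}, its cobar complex has no $H^i$ in weights greater than $ipc$. So each class has a representative of weight, and hence of degree, at most $D$.
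\end{proof}

The module $M_U(S)$ is filtered by quotients of the $d$-th tensor powers of $U(S)^i$, for $d\le D$. These are finite sums of copies of $S[t]^{\otimes d}$, on each of which $[x]$ acts by $x^{w_1}\otimes\dots\otimes x^{w_d}$ for some positive integers $w_j$. We can therefore apply Lemma \ref{lem:monoid} to it.

\begin{proof}[Proof of Proposition \ref{prop:points}]
We may fix $i$. Take $s_0$ from Theorem \ref{thm:congruence}, and put $U=U[Ka,K\rho a]$ and $U'=U[p^{s_0}a,p^{s_0}\rho a]$. The map $\iota\colon U\to U'$ given by $T\mapsto T^{p^{s_0}}$ is zero on the homology of the corresponding formal groups in degrees $1,\dots,n$. Let $S'=k(y)\otimes S$, let $\varphi$ be its Frobenius endomorphism, and let $P=(S')^\pf$.

\smallskip\noindent\emph{Step 1: for $z\in H_i(U(S))$, the class $\iota z$ vanishes in $H_i(U'(P))$.}
Suppose not. By Lemma \ref{lem:polynomial} it is non-zero in $M_{U'}(P)=M_{U'}(S')^\pf$. Let $\Lambda$ be the monoid algebra of $(S',\times)$, acting by dilations. We apply Lemma \ref{lem:monoid} to $S[y]$ and invert the dilations by non-zero elements of $k[y]$. This shows that each $(S')^{\otimes d}$ is a finite $\Lambda$-algebra and a Noetherian $\Lambda$-module. Thus the finite-dimensional subgroups of $U'$ exhibit $M_{U'}(S')$ as a union of $\varphi$-stable Noetherian submodules. By Lemma \ref{lem:detect} there are a multiplicative map $\chi\colon P\to\Omega$ and a cocycle $\psi\colon U'(P)^i\to\Omega$ of degree at most $D$ with
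\[
\psi([x]v)=\chi(x)\psi(v)\quad\text{and}\quad\psi(\iota z)\ne0.
\]

We claim that any function of degree $d\le D$ satisfying the first equation is a polynomial in the functions $\ell=\sigma\circ(\text{coordinate})$, where $\sigma$ runs through a finite set of ring homomorphisms $P\to\Omega$. Here a polynomial has bounded degree, and has finitely many terms on each finite-dimensional subgroup. Consider the polarization $\beta$ of the function, that is, the symmetric $d$-linear form given by its restriction to $\mathfrak a^d/\mathfrak a^{d+1}$. By Lemma \ref{lem:eigen}, $\beta$ is a linear combination of tensors $\ell_1\otimes\dots\otimes\ell_d$, each with eigenvalue $\chi$. Only finitely many $\sigma$ occur, as there are only finitely many sequences of weights. Now $\beta$ vanishes when $p$ of its arguments are equal, because the additive group has exponent $p$. The functions $\ell^p$ are linearly independent, so no $\ell$ is repeated $p$ times in any of these tensors. Hence $\beta$ is the polarization of a polynomial in the $\ell$ with eigenvalue $\chi$. Subtracting it, the claim follows by induction on $d$.

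Choose $\sigma_1,\dots,\sigma_l$ in distinct Frobenius orbits, so that each $\sigma$ that occurs is $\sigma_j^{p^e}$ for some $j$ and $e\ge0$. Since $\sigma_j(y)$ is transcendental over $k$, the homomorphisms $\sigma_j^{p^e}$ are all distinct, and hence linearly independent. By Artin's theorem \cite[VI, \S12]{Lan02}, algebraically dependent additive maps satisfy an additive polynomial relation. It follows that $(\sigma_j)\colon P\to\Omega^l$ has Zariski dense image. Thus $\psi$ is the pullback of a polynomial cocycle on $(U'_\Omega)^{\times l}$.

By the K\"unneth formula, the pullback of this cocycle to the formal group of $U_\Omega^{\times l}$ is a coboundary. It involves finitely many weights, and the coordinates have positive weight, so it is the coboundary of a polynomial. Therefore $\psi(\iota z)=0$, a contradiction.

\smallskip\noindent\emph{Step 2: uniformity.}
By Step 1, $\varphi^s\iota z=0$ in $H_i(U'(S'))$ for large $s$. The group $U'(S')$ is the union of the subgroups $[g]^{-1}U'(S[y])$, so $[g]\varphi^s\iota z=0$ in $H_i(U'(S[y]))$ for some non-zero $g\in k[y]$.

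Let $Q\ge\rho$ be a power of $p$. By Lemmas \ref{lem:polynomial} and \ref{lem:monoid}, $H_i(U(S))$ is finitely generated over the dilations $[x^{p^{s_0}}]$ with $x\in S[t^Q]$. We have $\iota[x^{p^{s_0}}]=[x]\iota$, and $[g]\varphi^s$ is semilinear for the $[x]$. So for all large $s$ there is a single $g$ that works for all $z$. Finally, we replace $g$ by $g^{p^{s-s_0}}$ and compose with $T\mapsto T^{p^{s-s_0}}$ to obtain the map in the statement.
\end{proof}

\section{The cohomology of the Nottingham group}\label{sec:nottingham}
In this section we specialize $T$ to a power of $t$, and complete the proof of the main theorem.

\subsection{Congruence quotients of bounded ratio}
\begin{prop}\label{prop:ratio}
For each positive integer $\rho$ there is $m(\rho)$ such that
\[
H^i(N_m/N_{\rho m})\to H^i(N_{2K^nm})
\]
is zero for all $m\ge m(\rho)$ and $1\le i\le n$.
\end{prop}
\begin{proof}
Fix a power $Q>\rho$ of $p$, and let $B_j=\F_q[t]_{(t)}[X_1,\dots,X_j]$. We first show that for each $a$ there are a multiple $v\ge0$ of $Q$ and an integer $s\ge\kappa$ such that the $B_0$-algebra map
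\[
\psi\colon T\mapsto t^vT^{p^s},\qquad X_l\mapsto t^vX_l^{p^s},
\]
induces the zero map
\begin{equation}\label{eq:levelwise}
H_i(U[Ka,K\rho a](B_j))\to H_i(U[p^sa,p^s\rho a](B_j))\qquad(1\le i\le n,\ 0\le j\le n).
\end{equation}
Apply Proposition \ref{prop:points} to $S=\F_q[X_1,\dots,X_j]$, with a common $g$ and a common $s$ divisible by $[\F_q:k]$, and substitute $y=t^Q$. The resulting map remains zero on homology after localizing the source at $t$. Indeed, any chain over $B_j$ becomes polynomial after a dilation $[x^{p^s}]$ with $x\in\F_q[t^Q]$ and $x(0)\ne0$, and this corresponds to the automorphism $[x]$ of the target. Now $g(t^Q)$ is a power of $t^Q$ times a unit. We remove the unit by a dilation of the target, and compose with $X_l\mapsto t^vX_l$, to obtain $\psi$.

Let $m$ be a positive multiple of $Q$. The two-sided bar construction for the maps
\[
B_0[T]\longleftarrow B_0[X]\longrightarrow B_0,\qquad T-t^m\ \reflectbox{$\mapsto$}\ X\mapsto0,
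\]
is a simplicial $B_0[T]$-algebra with $B_j[T]$ in degree $j$. Its structure maps commute with derivatives of order less than $Q$, so we obtain simplicial groups $U_\bullet(a,m)=U[a,\rho a](B_\bullet)$. Setting $T=t^m$ defines an augmentation
\[
U_\bullet(a,m)\to N_{am}/N_{\rho am}.
\]
This is a weak equivalence. To see this, filter the source by powers of $T$ and the target by the groups $N_{lm}$. On each layer we obtain the additive augmentation $B_\bullet[T]/(T)\to B_0/(t^m)$, which is a weak equivalence because $t^m$ is a non-zero divisor in $B_0$.

If $m=v+p^sm'$, then $\psi(T-t^m)=t^v(T-t^{m'})^{p^s}$. So $\psi$ defines a simplicial map
\[
U_\bullet(Ka,m)\to U_\bullet(p^sa,m'),
\]
which covers the natural map of congruence quotients. Consider the spectral sequences $E^1_{j,b}=H_b(U_j)\Rightarrow H_{j+b}(\pi_0U_\bullet)$. The row $b=0$ contributes only to $H_0$, and by \eqref{eq:levelwise} our map is zero on the other rows in total degrees at most $n$. It therefore lowers the filtration on $H_i$ for $1\le i\le n$, and a composite of $n$ such maps is zero.

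Since $K$ divides $p^s$, we can choose $n$ composable maps of this kind. In this way we find constants $d\ge1$ and $e\ge0$ such that
\[
H_i(N_{K^nm_1+e}/N_{\rho(K^nm_1+e)})\to H_i(N_{m_1}/N_{\rho m_1})
\]
is zero for every positive multiple $m_1$ of $d$. For large $m$ there is such a multiple with $m\le m_1$ and $K^nm_1+e\le2K^nm$. The homomorphism $N_{2K^nm}\to N_m/N_{\rho m}$ then factors through the displayed map of finite groups, and the result follows.
\end{proof}

\subsection{Proof of the main theorem}
\begin{thm}\label{thm:main}
There is an integer $L$ such that $H^i(N_m/N_{Lm})\to H^i(N_m)$ is surjective for all $m\ge2$ and $i\le p-3$. In particular, $N(\F_q)=N_2$ is of type $FP_{p-3}$.
\end{thm}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Suppose that $L_0$ works in degrees less than $i$. Then restriction $H^b(N_m)\to H^b(N_{L_0m})$ is zero for $0<b<i$ and all $m$. Put $\rho=8K^nL_0^i$.

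Let $\theta\in H^i(N_m)$, and let $M\ge m$ be minimal such that $\theta$ is inflated from $N_m/N_M$. Suppose that $M\ge\rho\max\{m,m(\rho)\}$, and put $m_1=\lceil M/\rho\rceil$. The restriction of $\theta$ to $N_{m_1}$ is inflated from $N_{m_1}/N_{\rho m_1}$, so by Proposition \ref{prop:ratio} the class $\theta$ vanishes on $N_{2K^nm_1}$. By Lemma \ref{lem:lhs}(1), it is inflated from $N_m/N_{M'}$, where
\[
M'=2K^nL_0^im_1=\rho m_1/4\le M/2.
\]
This contradicts the choice of $M$. Hence $M<\rho\max\{m,m(\rho)\}$, and we may take $L=\rho\max\{1,m(\rho)\}$.
\end{proof}

\appendix
\section{Spectral sequences and Frobenius modules}
This appendix contains the general facts used above. The first applies equally to profinite groups, affine group schemes and formal groups.

\begin{lem}\label{lem:lhs}
Let $(\Gamma_0,\Delta_0)\leftarrow\dots\leftarrow(\Gamma_i,\Delta_i)$ be maps of pairs, each consisting of a group and a normal subgroup. Suppose that each $H^b(\Delta_j)\to H^b(\Delta_{j+1})$ is zero for $0<b<i$.
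\begin{enumerate}
\item If $\theta\in H^i(\Gamma_0)$ vanishes on $\Delta_0$, then its pullback to $\Gamma_i$ is inflated from $\Gamma_i/\Delta_i$.
\item Let $V$ be a finite-dimensional $\Gamma_0/\Delta_0$-module with $H^i(\Gamma_i;V)=0=H^{i+1}(\Gamma_i/\Delta_i;V)$. Then every $\Gamma_0$-invariant class in $H^i(\Delta_0;V)$ vanishes on $\Delta_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Each map of Hochschild--Serre spectral sequences is zero on the rows $0<b<i$. In (1), $\theta$ has filtration at least $1$, and each map raises the filtration until it reaches $i$. In (2), the $j$-th pullback of the class survives to $E_{j+2}^{0,i}$ for $j<i$. For the last pair the target of $d_{i+1}$ is zero, so the class is restricted from $H^i(\Gamma_i;V)=0$.
\end{proof}

Let $\Lambda$ be a $k$-algebra, and let $M$ be a $\Lambda$-module with an additive endomorphism $\varphi$ such that $\varphi(\lambda m)=\lambda^p\varphi(m)$. The colimit $M^\pf$ of $M$ along $\varphi$ is a module over the perfection $\Lambda^\pf$. The next lemma is a form of the principle that such modules are detected, up to nilpotence, by their fibers; compare \cite{BP09}.

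\begin{lem}\label{lem:detect}
Suppose that $M$ is a filtered union of $\varphi$-stable Noetherian submodules, and that $z\in M$ is non-zero in $M^\pf$. Then there are an algebraically closed field $\Omega$, a ring homomorphism $\chi\colon\Lambda^\pf\to\Omega$, and a $\chi$-linear map $M^\pf\to\Omega$ that is non-zero on $z$.
\end{lem}
\begin{proof}
Let $M_j$ be the submodule generated by the $\varphi^lz$ with $l\ge j$. These are non-zero submodules of a Noetherian module, so their supports stabilize, say from $j$ onward. Let $\mathfrak p$ be a minimal prime of the support of $M_j$, so that $(M_j)_{\mathfrak p}$ has finite length.

Suppose that some $\varphi^lz$ lies in $\mathfrak pM_{\mathfrak p}$. Then it lies in $\mathfrak pM'_{\mathfrak p}$ for a $\varphi$-stable Noetherian $M'\supseteq M_j$. For large $e$, Artin--Rees gives $\varphi^{l+e}z\in\mathfrak p^{p^e}M'_{\mathfrak p}\cap(M_j)_{\mathfrak p}=0$, contrary to the choice of $\mathfrak p$. Hence $z$ is non-zero in $(M\otimes_\Lambda k(\mathfrak p))^\pf$. This is a vector space over the perfection of the residue field $k(\mathfrak p)$, and we choose a suitable linear functional on it.
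\end{proof}

\begin{lem}\label{lem:eigen}
Let $B$ be a finite $\Lambda$-algebra, and $\chi$ as above. Every $\chi$-linear map $B^\pf\to\Omega$ is a linear combination of the finitely many ring homomorphisms extending $\chi$.
\end{lem}
\begin{proof}
The ring $B^\pf\otimes_{\Lambda^\pf}\Omega$ is the perfection of the finite $\Omega$-algebra $B\otimes_\Lambda\Omega$, and so is a finite product of copies of $\Omega$.
\end{proof}

\begin{lem}\label{lem:monoid}
Let $B$ be a finitely generated $k$-algebra, and $w_1,\dots,w_d$ positive integers. The elements $x^{w_1}\otimes\dots\otimes x^{w_d}$ with $x\in B$ generate a finitely generated subalgebra of $B^{\otimes d}$, over which $B^{\otimes d}$ is finite.
\end{lem}
\begin{proof}
By the Artin--Tate lemma it suffices to prove integrality, and for this we may take $B=k[x]$. Consider a valuation ring of $k(x_1,\dots,x_d)$ that contains $\prod_jf(x_j)^{w_j}$ for all $f\in k[x]$. Choose a non-constant $f$ that does not vanish at the residue of any $x_j$ lying in the valuation ring. If some $x_j$ had negative valuation, then so would this product. Thus every such valuation ring contains all the $x_j$, which are therefore integral.
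\end{proof}

\end{document}
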